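# A support theorem for degenerations of moduli spaces of vector bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

When a smooth projective curve acquires nodes, its moduli space of stable bundles degenerates to a moduli space of torsion free sheaves, and one would like to know how the invariants of the two spaces are related. For generalized theta functions the answer is the factorization theorem. It was proved in [NR] and [Su1] for an irreducible curve with one node, and in [Su2] for two components meeting at one point. Here we ask the same question for cohomology, in arbitrary rank and for all stable curves.

The natural framework is the decomposition theorem of [BBD]. It splits the cohomology of the family of moduli spaces into pieces, each living on a subvariety of the base, called its *support*. The pieces supported on the whole base are determined by the smooth fibres. The others are created by the degeneration.

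In rank one nothing is created. After the work of Ngô [Ng], this was proved for integral curves in [MY] and [MS], and for fine compactified Jacobians of reducible curves by Migliorini, Shende and Viviani [MSV]. In rank two, the cohomology of degenerations with one node was studied in [Gi] and [Ba]. For the Hitchin fibration, supports coming from reducible spectral curves were found in [CHM]. To our knowledge, the supports for moduli of bundles of higher rank have not been determined. We determine them below, and the answer is quite different from that in rank one.

We work over $\mathbb C$, with complex coefficients. Let $\mathcal X\to B$ be a family of stable curves of genus $g\ge2$ over a connected variety which is smooth over the stack $\overline{\mathcal M}_g$. Fix a relatively ample line bundle $\mathcal O(1)$, a rank $r$ and an Euler characteristic $\chi$. Let
$$\pi:\mathcal U\to B$$
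be the relative moduli space of semistable torsion free sheaves of rank $r$ on every component and Euler characteristic $\chi$ (see [Si], [Pa]). It is projective over $B$, of relative dimension $n=r^2(g-1)+1$. We assume that
$$\text{every such semistable sheaf is stable.}\tag{$*$}$$
For example, this holds for the canonical polarization when $\chi$ is prime to $r(2g-2)$. The total space $\mathcal U$ is in general singular, so we use its intersection complex $IC_{\mathcal U}$, normalized to be perverse.

A *stratum* $S\subset B$ is a connected component of the locus where the fibre has exactly $k=k(S)$ nodes. Let $X$ be a fibre over $S$, and let $\Gamma$ be its dual graph, with vertex set $V$. Let $W$ be the closed subset of the moduli space of $X$ consisting of the sheaves which are locally free at none of the nodes.

**Support Theorem.** *There are local systems $L^i_S$ on the strata such that*
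$$R\pi_*IC_{\mathcal U}\cong\bigoplus_S\ \bigoplus_{|i|\le n-k(S)}IC(\overline S,L_S^i)[-i],$$
*with the following properties.*

1. *If $\Gamma$ has a loop, then $L_S^i=0$ for all $i$.*
2. *If $\Gamma$ has no loop, the rank of $L_S^{n-k}$ is the number of irreducible components of $W$. If $W$ is empty, then $L_S^i=0$ for all $i$.*
3. *If $\Gamma$ has no loop and $X$ has no rational component, this rank is*
$$(r-1)^{|V|-1}\,\tau(\Gamma),$$
*where $\tau(\Gamma)$ is the number of spanning trees of $\Gamma$.*
4. *If $r\ge3$, then $\overline S$ is a support if and only if $\Gamma$ has no loop, that is, if and only if every irreducible component of $X$ is smooth.*

Thus for $r\ge3$ the set of supports is independent of the rank, the degree and the polarization, subject to $(*)$. For $r=1$ we recover the full support theorem of [MSV] for stable curves. For $r=2$ the supports are described by (1) and (2), and statement (4) can fail (Remark 4.2). We do not compute the local systems in the intermediate degrees, and we do not treat strictly semistable sheaves.

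In §1 we recall the local structure of $\mathcal U$ and compare its supports with those of Quot schemes of points. The use of these Quot schemes to study moduli of bundles comes from [BGL]. In §2 we exclude loops by hyperbolic localization; the main point is the dimension estimate of Lemma 2.1. In §3 we study $W$ through parabolic bundles on the components, as in the factorization theorems. In §4 we detect the new summands by vanishing cycles and prove the theorem.

## §1 Moduli space of sheaves and Quot schemes

**Notation 1.1.** A projective family of nodal curves over a smooth variety $B$ is called *transversal* if, near each $b\in B$, the nodes $e$ of the fibre have local equations $xy=t_e$, where the $t_e$ are part of a coordinate system $(t_e,u_j)$ at $b$. The family of the Introduction is transversal. For a transversal family, we denote by
$$q:\mathcal Q_d\to B$$
the relative Quot scheme of length $d$ quotients of $\mathcal O^r$. We identify a quotient with its kernel $F$.

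Let $R=\mathbb C[[x,y]]/(xy)$, with maximal ideal $\mathfrak m\cong R/x\oplus R/y$. A torsion free sheaf $F$ of rank $r$ has completed stalk $R^{r-c}\oplus\mathfrak m^c$ at a node $e$. We call $c=c_e(F)$ the *corank* of $F$ at $e$. Put
$$Z_c=\{(\alpha,\beta,t)\in M_c\times M_c\times\mathbb C\mid \alpha\beta=\beta\alpha=t\cdot\mathrm{id}\},\qquad Z_0=\mathbb C .$$

For a fibre $X$ with components $X_v$, put
$$\theta_v=\frac{\chi\cdot\deg\mathcal O(1)|_{X_v}}{r\cdot\deg\mathcal O(1)|_X}.$$
A sheaf $F$ of rank $r$ and Euler characteristic $\chi$ is semistable if $\chi(F')\le\sum_v\theta_v r_v(F')$ for all $F'\subset F$, where $r_v$ is the rank on $X_v$. It is stable if the inequality is strict for $0\neq F'\ne F$.

**Lemma 1.1.** *Let $M$ be $\mathcal U$ or $\mathcal Q_d$, and let $F\in M$ lie over $b$ and have coranks $c_e$. An analytic neighbourhood of $F$ is isomorphic to a neighbourhood of the origin in*
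$$\prod_e Z_{c_e}\times(\text{an affine space}).$$
*Here $t_e$ is the function $t$ on $Z_{c_e}$, and the $u_j$ are some of the coordinates of the affine space. The sheaf at a point with component $(\alpha,\beta,0)\in Z_{c_e}$ has corank $c_e-\operatorname{rk}\alpha-\operatorname{rk}\beta$ at $e$.*

*Proof.* By [Fa, §3] (see also [NS]), $Z_c$ is a versal deformation space of the module $R^{r-c}\oplus\mathfrak m^c$ on the family $xy=t$. So it is enough to see that deformations of the completed stalks at the nodes lift to $M$.

For $\mathcal U$, the obstruction lies in the second cohomology of a coherent sheaf on a curve, so it vanishes. A point of $\mathcal Q_d$ is determined by the embeddings of its completed stalks in $\widehat{\mathcal O}^r$. These embeddings lift because $\mathrm{Ext}^1(\widehat F,\widehat{\mathcal O})=0$ for a torsion free module on a Gorenstein curve. The lifted maps are injective on the closed fibre, so their cokernels are flat. ∎

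A pair with $\alpha\beta=\beta\alpha=0$ can be made diagonal by $GL_c\times GL_c$. It follows that $Z_c$ is the closure of its part over $t\neq0$, so it is irreducible of dimension $c^2+1$. It also follows that every point of positive corank is a limit of points of corank one.

We will use two consequences of the lemma repeatedly. The locus in $M_b$ with given coranks is smooth of codimension $\sum c_e^2$ in $M_b$. The complex $IC_M$ is locally the external product of the $IC_{Z_{c_e}}$ and a shifted constant sheaf.

**Lemma 1.2.** *The direct image of $IC_M$ on $B$ is a direct sum of shifts of intersection complexes of local systems on the strata.*

*Proof.* By Lemma 1.1, covectors in the singular support of $IC_M$ vanish on the vector fields $\partial/\partial u_j$. The estimate for proper direct images [KS, 5.4.4] shows that the singular support of the direct image at $b$ lies in the span of the $dt_e$. Hence the direct image is constructible for the stratification. Now apply the decomposition theorem. ∎

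From now on we write $K=R\pi_*IC_{\mathcal U}$.

**Proposition 1.1.** *Étale locally on $B$, there is an integer $d$ such that every support of $K$ is a support of $Rq_*IC_{\mathcal Q_d}$.*

*Proof.* Condition $(*)$ on a smooth fibre implies $\gcd(r,\chi)=1$. After passing to an étale neighbourhood over which the family has a section through its smooth locus, there is therefore a universal sheaf.

For $m\gg0$ the spaces $\mathrm{Hom}(F,\mathcal O(m)^r)$ form a vector bundle on $\mathcal U$. Let $\rho:P\to\mathcal U$ be its bundle of lines, of relative dimension $s$, and let $P^\circ\subset P$ be the open set of injective maps. After twisting by $\mathcal O(-m)$, the set $P^\circ$ becomes the open subset of some $\mathcal Q_d$ on which the kernel, twisted back, is stable.

Fix an integer $a$. For $m\gg0$, evaluation maps $\mathrm{Hom}(F,\mathcal O(m)^r)$ onto its fibres at $a$ smooth points of any component of the curve. A non-injective map has zero determinant on a whole component. So $P\smallsetminus P^\circ$ has codimension at least $a$ in every fibre of $\rho$. Therefore the cone of
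$$K^\circ:=R(\pi\rho|_{P^\circ})_!\,\rho^*IC_{\mathcal U}\longrightarrow R(\pi\rho)_*\rho^*IC_{\mathcal U}=\bigoplus_{j=0}^sK[-2j]$$
lies in perverse degrees at most $2(n+s-a)+\dim B$. Take $a$ so large that this map is an isomorphism on ${}^p\mathcal H^{2s+i}$ whenever ${}^p\mathcal H^iK\neq0$.

We now use weights of mixed Hodge modules [Sa]. Pullback and direct image with compact supports do not increase weights, and projective direct image preserves purity. For $l=2s+i$ as above, ${}^p\mathcal H^lK^\circ$ is thus pure of weight $\dim\mathcal U+l$, and it contains ${}^p\mathcal H^iK$ as a summand, up to a Tate twist.

The complex $I=IC_{\mathcal Q_d}[-s]$ extends $\rho^*IC_{\mathcal U}|_{P^\circ}$. So there is an exact sequence
$${}^p\mathcal H^{l-1}Rq_!\big(I|_{\mathcal Q_d\smallsetminus P^\circ}\big)\to{}^p\mathcal H^lK^\circ\to{}^p\mathcal H^lRq_*I .$$
The first term has weights less than $\dim\mathcal U+l$, so the first arrow is zero. Hence ${}^p\mathcal H^iK$ embeds in ${}^p\mathcal H^lRq_*I$. ∎

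## §2 The case of a loop

**Definition 2.1.** Let $T$ be a smooth curve with a point $0$. A constructible complex on $T$ is *good* if no composition factor of its perverse cohomology sheaves is supported at $0$.

Goodness is preserved by shifts, cones, direct summands, and tensor products with local systems on $T$.

Until Proposition 2.2 we consider a transversal family $\mathcal Y\to T$ of integral curves which is smooth outside $0$, and whose fibre $Y_0$ has exactly one node. Its Quot scheme $\mathcal Q_d$ has dimension $rd+1$ and is smooth over $T\smallsetminus 0$.

Let $\mathbb G_m$ act on the summands of $\mathcal O^r$ with distinct weights. The fixed components in $\mathcal Q_d$ are
$$\Sigma=\mathcal Y^{[d_1]}\times_T\dots\times_T\mathcal Y^{[d_r]},\qquad d_1+\dots+d_r=d,$$
where $\mathcal Y^{[j]}$ is the relative Hilbert scheme. Order the weights so that the attracting set $A_z$ of a point $z=(I_1,\dots,I_r)$ consists of those $F$ whose graded pieces for the filtration $\mathcal O\subset\mathcal O^2\subset\dots\subset\mathcal O^r$ are the ideals $I_j$. Over $T\smallsetminus0$ the attracting and repelling sets are affine spaces of dimensions
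$$m^+=\sum_{i<j}d_i,\qquad m^-=\sum_{i>j}d_i,\qquad m^++m^-=(r-1)d.$$

**Lemma 2.1.** *Let $z\in\Sigma_0$, and suppose that exactly $f$ of its ideals are not invertible. Let $A_z^c\subset A_z$ be the locus of corank $c$. Then*
$$2\dim A_z^c\le 2m^++f-c^2 .$$

*Proof.* We construct $F_j=F\cap\mathcal O^j$ step by step. Suppose that $F'=F_{j-1}$ is given, of corank $c'$. Put $G=\mathcal O^{j-1}/F'$, of length $\ell=d_1+\dots+d_{j-1}$. The choices of $F_j$ form the vector space $\mathrm{Hom}(I_j,G)$. If $I_j$ is invertible, this space has dimension $\ell$ and $F_j$ has corank $c'$.

Suppose that $\widehat I_j\cong\mathfrak m$ at the node, and let $G_0$ be the stalk of $G$ there. Since $\mathfrak m\cong R/x\oplus R/y$,
$$\dim\mathrm{Hom}(\mathfrak m,G_0)=\dim\ker x+\dim\ker y=\dim G_0+\dim(\ker x/yG_0).$$
Use the periodic free resolution of $R/x$ and the vanishing of $\mathrm{Ext}^{>0}(R/x,R)$. They give
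$$\ker x/yG_0=\mathrm{Ext}^2(R/x,G_0)=\mathrm{Ext}^3(R/x,\widehat{F'})\cong\mathbb C^{c'} .$$
Hence $\dim\mathrm{Hom}(I_j,G)=\ell+c'$. By the same vanishing, this space maps onto
$$\mathrm{Ext}^1(\mathfrak m,\widehat{F'})=\mathrm{Ext}^1\big(R/x,(R/y)^{c'}\big)\oplus\mathrm{Ext}^1\big(R/y,(R/x)^{c'}\big)\cong\mathbb C^{c'}\oplus\mathbb C^{c'}.$$
The image of a point is, up to sign, the class of the extension $\widehat F_j$.

The nonsplit extension of $R/x$ by $R/y$ is $R$, and likewise with $x$ and $y$ exchanged. So each nonzero component of the class lowers the corank by one from $c'+1$. The possibilities are these:

| nonzero components | corank of $F_j$ | dimension of the choices |
|---|---|---|
| two | $c'-1$ | $\ell+c'$ |
| one | $c'$ | $\ell$ |
| none | $c'+1$ | $\ell-c'$ |

Only the last case occurs when $c'=0$. In the three cases the quantity $f-c^2$ increases by $2c'$, $1$ and $-2c'$ respectively. Each time this is at least twice the excess of the dimension over $\ell$. The sum of the numbers $\ell$ is $m^+$, so the lemma follows by induction. ∎

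**Lemma 2.2.** *The direct image of $IC_\Sigma$ on $T$ is good.*

*Proof.* For a perverse sheaf $P$ on a projective variety, let $h(P)$ be the total dimension of its cohomology. Let $b(P)$ be the sum of $h$ over its composition factors. Then $h(P)\le b(P)$. If equality holds, then $h(P)=h(P')+h(P/P')$ for every perverse subsheaf $P'$, so $H^*(P')\to H^*(P)$ is injective.

First consider one factor $\mathcal Y^{[j]}$. By Lemma 1.1 it is smooth, and its special fibre has normal crossings with at most two branches. Its perverse nearby and vanishing cycles fit into the standard exact sequences
$$0\to\mathbb C_{Y_0^{[j]}}[j]\to\psi_j\to\phi_j\to0,\qquad 0\to\phi_j\to\mathbb C_{Y_0^{[j]}}[j]\to IC_{Y_0^{[j]}}\to0 .$$
Here $\phi_j$ is a shifted rank one local system on the double locus, and the composite $\phi_j\to\psi_j$ is the variation map.

By [MS, Theorem 1], when a relative Hilbert scheme of integral locally planar curves is smooth, the direct image of its constant sheaf has full support. So $H^*(\psi_j)\to H^*(\phi_j)$ is surjective and $H^*(\phi_j)\to H^*(\psi_j)$ is injective. Both sequences therefore give short exact sequences in cohomology, and $h(\psi_j)=b(\psi_j)$.

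The nearby cycle sheaf of $\Sigma$ is $\psi=\psi_{d_1}\boxtimes\dots\boxtimes\psi_{d_r}$, so $h(\psi)=b(\psi)$. The complex $IC_\Sigma|_{\Sigma_0}[-1]$ is a perverse subsheaf of $\psi$. Hence the specialization map from $H^*(\Sigma_0,IC_\Sigma)$ to the cohomology of a nearby fibre is injective. By the decomposition theorem, a composition factor supported at $0$ would be a direct summand, and it would lie in the kernel of this map. ∎

**Proposition 2.1.** *The complex $Rq_*IC_{\mathcal Q_d}$ is good.*

*Proof.* Let $\iota^\pm:A^\pm\to\mathcal Q_d$ be the inclusions of the attracting and repelling sets of $\Sigma$, and let $p^\pm:A^\pm\to\Sigma$ be the limit maps. Put
$$P^\pm=Rp^\pm_!\,(\iota^\pm)^*IC_{\mathcal Q_d}\,[m^\pm-m^\mp].$$
Over $T\smallsetminus0$ both complexes equal $\mathbb C[d+1]$. Braden's theorem ([Br]; see [Ri] for a version without normality) states that $Rp^+_*(\iota^+)^!\cong Rp^-_!(\iota^-)^*$ on equivariant complexes. So $P^-$ is the Verdier dual of $P^+$.

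The locus of corank $c$ in the special fibre has dimension $rd-c^2$. Along it, the stalks of $IC_{\mathcal Q_d}$ lie in degrees at most $c^2-rd-1$. By Lemma 2.1, $H_c^*(A_z,IC_{\mathcal Q_d})$ lies in degrees at most $2m^++f-rd-1$. Hence the stalk of $P^+$ at $z$ lies in degrees at most
$$m^++m^-+f-rd-1=-(d-f)-1 .$$
The points $z\in\Sigma_0$ with a given value of $f$ form a set of dimension $d-f$. So $P^+|_{\Sigma_0}$ lies in perverse degrees at most $-1$. Reversing the order of the summands gives the same bound for $P^-$.

These two conditions characterize the intermediate extension, so $P^+=IC_\Sigma$. Finally, the sets $A^+$ are the successive differences of a filtration of $\mathcal Q_d$ by closed subsets. Thus $Rq_*IC_{\mathcal Q_d}$ is an iterated extension of shifts of the direct images of the $IC_\Sigma$, which are good by Lemma 2.2. ∎

We return to the family $\mathcal X\to B$.

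**Proposition 2.2.** *If the dual graph of a stratum $S$ has a loop, then $\overline S$ is not a support of $K$.*

*Proof.* Let $b\in S$, and let $e$ be a node giving a loop. We replace $B$ by étale neighbourhoods of $b$ as needed. Let $T\subset B$ be the coordinate axis of $t_e$, with $0=b$. Along $T$ the node $e$ is smoothed and the other nodes persist, and $T\cap\overline S=\{b\}$.

A summand with support $\overline S$ restricts to a nonzero complex on $T$ supported at $0$. By Proposition 1.1, it is therefore enough to show that $(Rq_*IC_{\mathcal Q_d})|_T$ is good for every $d$.

Let $\mathcal X^\circ\subset\mathcal X_T$ be the complement of the persistent nodes, and let $\mathcal Q^\circ_j$ be its Quot scheme over $T$. Put
$$C_j=Rq_!\,IC_{\mathcal Q^\circ_j}.$$
Partition $\mathcal Q_d|_T$ according to the lengths of the quotient at the persistent nodes. Each piece is a product $\mathcal Q^\circ_j\times\Pi$, where $\Pi$ is a product of punctual Quot schemes of $R$. We claim that the restriction of $IC_{\mathcal Q_d}$ to this piece is
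$$IC_{\mathcal Q^\circ_j}\boxtimes D\tag{2.1}$$
for a constructible complex $D$ on $\Pi$.

Indeed, a nearby quotient splits into its parts near the persistent nodes and the rest. Along the piece, $\mathcal Q_d$ is thus étale equivalent to a fibre product $M\times_{\mathbb A^{k-1}}M'$. Here $M\subset\mathcal Q_j$ is the open set of quotients whose support avoids the nodes other than $e$, and $M'$ is a product of Quot schemes of the standard families $xy=t_{e'}$, for $e'\ne e$.

By Lemma 1.1, all coordinates of $B$ other than $t_e$ are coordinates of a smooth factor of $M$. So the intersection complex of the fibre product is a shift of the restriction of $IC_M\boxtimes IC_{M'}$. For the same reason, $IC_M$ restricts over $T$ to a shift of $IC_{\mathcal Q_j^\circ}$. This proves (2.1).

It follows that $(Rq_*IC_{\mathcal Q_d})|_T$ is an iterated extension of complexes $C_j\otimes H^*(\Pi,D)$. It remains to prove that every $C_j$ is good.

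Let $\widetilde{\mathcal X}\to T$ be the normalization of $\mathcal X_T$ along the persistent nodes. Since $e$ is a loop, $\widetilde{\mathcal X}$ is the disjoint union of a family $\mathcal Y$ as in Proposition 2.1 and some smooth families. Its Quot schemes are disjoint unions of fibre products of Quot schemes of $\mathcal Y$ with smooth projective $T$-schemes. So the direct images of their intersection complexes are good.

Now $\mathcal X^\circ$ is the complement in $\widetilde{\mathcal X}$ of finitely many disjoint sections through the smooth locus. Partition the length $j$ Quot scheme of $\widetilde{\mathcal X}$ by the lengths along these sections, and argue as for (2.1). The open piece contributes $C_j$. The other pieces contribute sums of shifts of the $C_{j'}$ with $j'<j$. Hence $C_j$ is good, by induction on $j$. ∎

## §3 Sheaves which are singular at every node

In this section $X$ is a fibre whose dual graph $\Gamma$ has no loop, so all its components $X_v$ are smooth. It has $k$ nodes.

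**Notation 3.1.** Let $W^\circ\subset W$ be the set of sheaves of corank one at every node. For a torsion free sheaf $F$, let $E_v$ be the quotient of $F|_{X_v}$ by its torsion, and put
$$\delta(F)=(\chi(E_v))_v\in\mathbb Z^V.$$
For an orientation $O$ of $\Gamma$, let $\operatorname{in}(O)\in\mathbb Z^V$ be its vector of indegrees. For $A\subset V$, let $e(A)$ be the number of edges with at least one end in $A$.

**Lemma 3.1.**

1. *The set $W^\circ$ is dense in $W$ and smooth of pure dimension $n-k$. Its irreducible components are the nonempty fibres $W_\delta$ of the map $\delta$.*
2. *Near $F\in W_\delta$ the space $\mathcal U$ is smooth, and $t_e=\xi_e\eta_e$ in suitable coordinates. The $2^k$ branches of the moduli space of $X$ at $F$ correspond to the orientations of $\Gamma$. A locally free sheaf $F'$ on the branch $O$ has $\delta(F')=\delta+\operatorname{in}(O)$.*

*Proof.* The first assertion of (1) follows from §1. A sheaf $F\in W^\circ$ is given by an exact sequence
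$$0\to F\to\bigoplus_vE_v\to\bigoplus_e\mathbb C^{r-1}\to0,\tag{3.1}$$
in which the fibres at both branches of $e$ map onto $\mathbb C^{r-1}$. For fixed $\delta$ these data form an irreducible stack, and stability is an open condition on it. Since $\delta$ is locally constant on $W^\circ$, this proves (1).

For (2), note that $Z_1=\{t=\xi\eta\}$. The corresponding module is the sum of a free module and the cokernel of
$$\begin{pmatrix}x&\xi\\ \eta&y\end{pmatrix}.$$
Consider the branch $\eta=0$. On the component $y=0$ of the curve, the cokernel is $\mathcal O/(x,\xi)\oplus\mathcal O$, so this node does not change the corresponding entry of $\delta$. On the component $x=0$, the cokernel is flat over the $\xi$-line, and it has torsion of length one only at $\xi=0$. So the corresponding entry of $\delta$ increases by one. On the branch $\xi=0$ the roles of the two components are exchanged. ∎

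We construct points of $W$ by gluing parabolic bundles. Suppose that each $X_v$ carries a bundle $E_v$ of rank $r$. For each branch $p\in X_v$ of a node, suppose that we have a surjection $(E_v)_p\to\mathbb C^{r-1}$ and rational weights $a_{p,1},\dots,a_{p,r-1}\in[0,1]$. We require
$$a_{p,i}+a_{p',i}=1\tag{3.2}$$
whenever $p$ and $p'$ are the two branches of a node. For $s\in[0,1]$, let $E_v^s\subset E_v$ be the sheaf of sections whose $i$-th coordinate at $p$ vanishes whenever $a_{p,i}>s$.

**Definition 3.1.** The bundle $E_v$ is *balanced* if every subsheaf $E'\subset E_v$ satisfies
$$\int_0^1\chi(E'\cap E_v^s)\,ds\le\theta_v\operatorname{rk}E',$$
with equality for $E'=E_v$.

The equality for $E'=E_v$ means that
$$\chi(E_v)=r\theta_v+\sum_{p\in X_v}\sum_ia_{p,i}.\tag{3.3}$$

**Lemma 3.2.** *If all the $E_v$ are balanced, then $W_\delta\neq\emptyset$ for $\delta=(\chi(E_v))_v$.*

*Proof.* Let $\mathbb K$ be the field of Puiseux series in $\varpi$. Order the branches $p,p'$ of each node. Let $F$ be the sheaf on $X_{\mathbb K}$ of sections $\sigma$ of $\bigoplus E_v$ whose coordinates satisfy
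$$\sigma_i(p')=\varpi^{a_{p',i}}\sigma_i(p),\qquad 1\le i\le r-1 .$$
It has corank one at every node, and $\chi(F)=\chi$ by (3.2) and (3.3). We show that $F$ is semistable. Then $W_\delta$ has a $\mathbb K$-point, so it is nonempty.

For a subspace $A\subset\mathbb C^{r-1}$ put
$$w_p(A)=\int_0^1\operatorname{rank}\big(A\to\mathbb C^{\{i\,:\,a_{p,i}>s\}}\big)\,ds .$$
This function is increasing in $A$. By choosing coordinates in order of decreasing weight, one sees that $w_p(A)$ is the maximum of $a_p(J)=\sum_{i\in J}a_{p,i}$ over the index sets $J$ of the nonzero Plücker coordinates of $A$.

Let $F'\subset F$, and let $E'_v$ be its image in $E_v\otimes\mathbb K$. At a node $e$, let $G_e\subset\mathbb K^{r-1}$ be the image of $F'$ in the coordinates at $p$. Then
$$\chi(F')\le\sum_v\chi(E'_v)-\sum_e\dim G_e .\tag{3.4}$$
Let $G_p$ and $G_{p'}$ be the limits of $G_e$ as $\varpi\to0$, taken in the coordinates at $p$ and at $p'$ respectively.

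Let $\nu(J)$ denote the valuations of the Plücker coordinates of $G_e$. A nonzero Plücker coordinate $J$ of $G_p$ minimizes $\nu$. A nonzero Plücker coordinate $J'$ of $G_{p'}$ minimizes $\nu+a_{p'}$. Hence $a_{p'}(J')\le a_{p'}(J)$, and (3.2) gives
$$w_p(G_p)+w_{p'}(G_{p'})\le\dim G_e.\tag{3.5}$$

Let $\overline E'_v\subset E_v$ be the limit of $E'_v$ in the Quot scheme. It has the same rank and Euler characteristic as $E_v'$, and its image at each branch $p$ lies in $G_p$. Therefore
$$\chi(E'_v)-\sum_{p\in X_v}w_p(G_p)\le\int_0^1\chi(\overline E'_v\cap E_v^s)\,ds\le\theta_v\,r_v(F').$$
Sum over $v$ and use (3.4) and (3.5). This gives $\chi(F')\le\sum_v\theta_vr_v(F')$. ∎

**Lemma 3.3.** *Suppose that $X_v$ has positive genus and that the right side of (3.3) is an integer. Then there is a balanced $E_v$ with the given weights.*

*Proof.* The bundles satisfying (3.3), together with their surjections, form an irreducible stack. For fixed $s$, every bundle of the appropriate rank and degree occurs as $E_v^s$. In positive genus there are semistable bundles of every rank and degree. So semistability of $E_v^s$ is a nonempty open condition.

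There are only finitely many such conditions, and a general choice satisfies them all. For this choice,
$$\chi(E'\cap E_v^s)\le\frac{\operatorname{rk}E'}r\,\chi(E_v^s)$$
for all $s$ and all $E'\subset E_v$. Integrating over $s$ proves the lemma. ∎

**Proposition 3.1.** *If $X$ has no rational component, then $W$ has $(r-1)^{|V|-1}\tau(\Gamma)$ irreducible components.*

*Proof.* The case $|V|=1$ is clear. If $r=1$ and $|V|\ge2$, the sheaves (3.1) are decomposable, so $W$ is empty. Assume that $r\ge2$ and $|V|\ge2$.

Let $\epsilon_v$ be the standard basis of $\mathbb R^V$. Let $\Delta$ be the Minkowski sum of the segments $[\epsilon_u,\epsilon_v]$ over the edges $uv$ of $\Gamma$. We use two standard facts about this zonotope (see [OS], [St]). First,
$$\Delta=\{x\in\mathbb R^V\mid x(V)=k,\ \ x(A)\le e(A)\text{ for all }A\subset V\},$$
where $x(A)=\sum_{v\in A}x_v$. Second, $\Delta$ is tiled by $\tau(\Gamma)$ unimodular lattice parallelotopes of dimension $|V|-1$.

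Let $F\in W_\delta$. By (3.1), its maximal subsheaf supported on $\bigcup_{v\in A}X_v$ has Euler characteristic $\delta(A)-(r-1)e(A)$. Stability therefore puts $\delta$ in the relative interior of
$$\Delta'=r\theta+(r-1)\Delta .$$

Conversely, let $\delta$ be any lattice point of $\Delta'$. We can write $\delta_v=r\theta_v+(r-1)\sum_{p\in X_v}a_p$, with rational $a_p\in[0,1]$ satisfying $a_p+a_{p'}=1$. Apply Lemmas 3.2 and 3.3 with $a_{p,i}=a_p$. They show that $W_\delta\ne\emptyset$.

So the components of $W$ correspond to the lattice points of $\Delta'$, and none of these points lies on its boundary. A small generic translation of $\Delta'$ in its affine span does not change their number. After such a translation, each dilated tile contains $(r-1)^{|V|-1}$ of them. ∎

On a rational component we will use a direct sum of line bundles. To choose the summands we need a theorem on graphs. Let $H$ be a graph and $m$ a positive integer valued function on its vertices. An *$m$-detachment* of $H$ is obtained by replacing each vertex $v$ by $m(v)$ vertices, and distributing the ends of the edges at $v$ among them.

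Nash-Williams [NW] proved that a connected $m$-detachment exists if and only if, for every set $A$ of vertices,
$$\sum_{v\in A}m(v)+c(H-A)\le e_H(A)+1 .\tag{3.6}$$
Here $c$ is the number of connected components, and $e_H(A)$ is the number of edges of $H$ with an end in $A$.

**Proposition 3.2.** *If $r\ge3$, then $W$ is nonempty.*

*Proof.* Let $H$ be obtained from $\Gamma$ by replacing every edge by $r-1$ parallel copies. Put $m(v)=r$ if $X_v$ is rational, and $m(v)=1$ otherwise.

We check (3.6). Adding to $A$ a vertex with $m(v)=1$ increases the left side by at most the increase of the right side. The case $A=\emptyset$ is clear. So we may assume that $A$ is a nonempty set of rational vertices.

Since $X$ is stable, these vertices have valence at least three. Every component of $\Gamma-A$ is joined to $A$ by an edge. Hence
$$2e(A)\ge3|A|+c(\Gamma-A).$$
In particular $e(A)\ge|A|$, and therefore
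$$e_H(A)=2e(A)+(r-3)e(A)\ge r|A|+c(\Gamma-A).$$
Thus there is a connected detachment $\widetilde H$. We call the $r$ vertices over a rational vertex its *sheets*.

We can arrange that no sheet meets two copies of the same edge $e$. Suppose that a sheet $j$ does. Then another sheet $j'$ over the same vertex meets no copy of $e$. A simple path from $j$ to $j'$ avoids one of the two copies. Move the end of that copy from $j$ to $j'$. The graph stays connected, and after finitely many such moves the condition holds.

Give each sheet over $v$ the value $\theta_v$, and give each other vertex $v$ the value $r\theta_v$. These values have sum $\chi\in\mathbb Z$. Since $\widetilde H$ is connected, we can solve successively along a spanning tree, modulo $\mathbb Z$, for rational weights in $[0,1]$ on the ends of its edges such that:

- the two weights on each edge have sum $1$;
- at each vertex, the value plus the sum of the adjacent weights is an integer.

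Number the copies of each edge by $i=1,\dots,r-1$. We obtain weights $a_{p,i}$ satisfying (3.2). On the components of positive genus, Lemma 3.3 gives balanced bundles.

On a rational component put $E_v=\bigoplus_jL_j$, with one line bundle for each sheet. Take $\chi(L_j)$ to be the integer attached to the sheet $j$. Let the $i$-th coordinate at $p$ be the evaluation of the summand at which the $i$-th copy of the edge ends. These summands are distinct, so $(E_v)_p\to\mathbb C^{r-1}$ is surjective.

We have $E_v^s=\bigoplus_j L_j^s$, with $\int_0^1\chi(L_j^s)\,ds=\theta_v$ for each $j$. A subsheaf $E'$ projects injectively into a sum of $\operatorname{rk}E'$ of the summands, and the projection maps $E'\cap E_v^s$ into the sum of the corresponding $L_j^s$. Hence $E_v$ is balanced, and Lemma 3.2 applies. ∎

## §4 The support theorem

Fix a stratum $S$ and a point $b\in S$. Replace $B$ by the transversal slice $u_j=0$ at $b$. By Lemma 1.1, intersection complexes restrict to intersection complexes, up to a common shift. So we may assume that $B$ has coordinates $t_1,\dots,t_k$, that $S=\{b\}$, and that $\dim\mathcal U=n+k$.

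Write $L^i$ for the multiplicity space of $\mathbb C_b[-i]$ in $K$. It is the fibre of $L^i_S$ at $b$. Put
$$w=n-k,\qquad\lambda=t_1+\dots+t_k,\qquad\Phi=\big(R\Gamma_{\{\operatorname{Re}\lambda\ge0\}}K\big)_b .$$
Let $i_b$ be the inclusion of $b$. The next lemma is a variant of the description of multiplicities by intersection forms in [CM].

**Lemma 4.1.** *The space $L^i$ is isomorphic to the image of $H^i(i_b^!K)\to H^i(\Phi)$. Moreover $\Phi=R\Gamma(W,\phi)$, where $\phi$ is a perverse sheaf on $W$. On the locus of corank one at every node, $\phi$ is a shifted local system of rank one.*

*Proof.* Consider a summand $P[-j]$ of $K$, with $P$ a simple perverse sheaf. If $P$ is supported at $b$, the map is an isomorphism on this summand. Otherwise $i_b^!P$ lies in strictly positive degrees. The function $\lambda$ has no critical point on any stratum other than $b$. So the perverse vanishing cycles of $P$ are supported at $b$ and lie in degree zero. The map induced on cohomology is then zero on this summand. This proves the first assertion.

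By properness, $\Phi$ is the cohomology over $\mathcal U_b$ of the perverse vanishing cycle sheaf $\phi$ of $IC_{\mathcal U}$ for the function $\lambda\circ\pi$. At a point outside $W$, some $t_e$ is a coordinate of a smooth factor in Lemma 1.1. We may replace this coordinate by $\lambda$, so $\phi$ vanishes there. At a point of corank one at every node, $\lambda=\sum\xi_e\eta_e$ is a nondegenerate quadratic form transversal to $W$. So $\phi$ has rank one there. ∎

Whether or not $\Gamma$ has a loop, $W$ is empty or of dimension $w$, by §1. Hence $L^i=0$ for $|i|>w$, and all the $L^i$ vanish if $W$ is empty.

**Lemma 4.2.** *Let $\mathcal U'\subset\mathcal U$ be the smooth open set where all coranks are at most one. Restriction gives an isomorphism*
$$H^{-w}(i_b^!K)\cong H^{2k}_{\mathcal U'_b}(\mathcal U',\mathbb C).$$

*Proof.* The left side is $H^{-w}_{\mathcal U_b}(\mathcal U,IC_{\mathcal U})$. The complement $\mathcal U_b\smallsetminus\mathcal U'_b$ is a union of smooth pieces with fixed coranks $c_e$. Such a piece has dimension $n-\gamma$, where $\gamma=\sum c_e^2\ge4$.

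For every $c\ge0$, the costalk of $IC_{Z_c}$ at the origin lies in degrees at least $1$. By the product decomposition of Lemma 1.1, the $!$-restriction of $IC_{\mathcal U}$ to the piece lies in degrees at least
$$k-(n-\gamma)=-w+\gamma.$$
So cohomology with supports in $\mathcal U_b\smallsetminus\mathcal U'_b$ vanishes in degrees $-w$ and $-w+1$. On $\mathcal U'$ we have $IC_{\mathcal U}=\mathbb C[n+k]$, which gives the result. ∎

**Proposition 4.1.** *If $\Gamma$ has no loop, then $\dim L^{-w}$ is the number of irreducible components of $W$.*

*Proof.* Since $\phi$ is perverse and $\dim(W\smallsetminus W^\circ)<w$, the space $H^{-w}(W,\phi)$ embeds in $H^{-w}(W^\circ,\phi)$. By Lemma 4.1, $\dim L^{-w}$ is at most the number of components.

For the opposite inequality, choose a point $F_\delta$ in each $W_\delta$. In the coordinates of Lemma 3.1, let $D_\delta$ be the small real $2k$-disc through $F_\delta$ defined by
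$$\eta_e=-\overline{\xi_e}\quad\text{for all }e,$$
with the other coordinates fixed. On this disc $\lambda=-\sum|\xi_e|^2$. So the restriction map
$$H^{-w}(i_b^!K)\to H^{2k}(D_\delta,D_\delta\smallsetminus F_\delta)\cong\mathbb C\tag{4.1}$$
factors through $H^{-w}(\Phi)$. By Lemma 4.1, it is enough to prove that the linear forms (4.1) are independent.

For $\mathbf d\in\mathbb Z^V$, let $Y_{\mathbf d}\subset\mathcal U'_b$ be the closure of the set of locally free sheaves $F$ with $\delta(F)=\mathbf d$. It is a union of irreducible components of $\mathcal U_b'$. By Lemma 4.2 it has a class in $H^{-w}(i_b^!K)$. Each branch of $\mathcal U_b$ at $F_\delta$ meets $D_\delta$ transversally, in that point only. So Lemma 3.1 gives
$$Y_{\mathbf d}\cdot D_\delta=\sum_{O\,:\ \delta+\operatorname{in}(O)=\mathbf d}\pm1 .$$

Choose a linear form $l$ on $\mathbb R^V$ taking distinct values on the basis vectors. Since $\Gamma$ has no loop, exactly one orientation $O_0$ maximizes $l(\operatorname{in}(O))$. It points every edge towards its end with the larger value. Thus
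$$Y_{\delta+\operatorname{in}(O_0)}\cdot D_\delta=\pm1.$$
For $\delta'\neq\delta$, the number $Y_{\delta+\operatorname{in}(O_0)}\cdot D_{\delta'}$ can be nonzero only if $l(\delta')>l(\delta)$. The matrix of these intersection numbers is therefore triangular with nonzero diagonal. So the forms (4.1) are independent. ∎

*Proof of the Support Theorem.* The form of the decomposition follows from Lemmas 1.2 and 4.1. Part (1) is Proposition 2.2. By Verdier duality, $L_S^{n-k}$ and $L_S^{k-n}$ have the same rank, so (2) follows from Lemma 4.1 and Proposition 4.1. Part (3) is Proposition 3.1. Part (4) follows from (1), (2) and Proposition 3.2. ∎

**Corollary 4.1.** *Assume $(*)$. Over the open set of irreducible curves, in every rank,*
$$R\pi_*IC_{\mathcal U}\cong\bigoplus_iIC\big(R^{n+i}\pi^{\mathrm{sm}}_*\mathbb C\big)[-i],$$
*where $\pi^{\mathrm{sm}}$ is the restriction of $\pi$ to the smooth curves. For $r=1$ this formula holds over all of $B$. For $r\ge3$ it fails near every reducible curve.*

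*Proof.* The dual graph of a singular irreducible curve has a loop, which gives the formula. For $r=1$, the set $W$ is empty for every reducible curve without loops.

Given a reducible curve, smooth the nodes corresponding to loops and keep the others. This gives a stratum without loops, different from the open stratum, whose closure contains the given point. For $r\geq3$ that closure is a support. ∎

**Remark 4.1.** Suppose that $X=X_1\cup X_2$ has one node, as in [Su2]. Part (3) gives a local system of rank $r-1$ in the top degree. This agrees with [Su2, Corollary 3.1], where the moduli space of $X$ is shown to have $r$ irreducible components for a general polarization. One top degree class is accounted for by the smooth fibres, and the other $r-1$ are created by the degeneration.

**Remark 4.2.** The hypothesis $r\ge3$ in part (4) is needed. Let $X$ be a rational curve $X_0$ with three elliptic tails $X_1,X_2,X_3$. Take $r=2$, $\chi=1$ and the canonical polarization, so that every $\theta_v$ equals $1/8$.

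For $F\in W^\circ$, the stability inequalities in the proof of Proposition 3.1 force $\delta(F)=(1,1,1,1)$. The bundle $E_0$ then has a line subbundle $L$ with $\chi(L)\ge1$. The subsheaf $F\cap(L\oplus E_1\oplus E_2\oplus E_3)$ has Euler characteristic at least $1$, while semistability allows at most $7/8$. So $W$ is empty, and the closure of this stratum is not a support.
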